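# A Short Proof of the Existence of Threshold Equilibria in Scrip Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Kash, Friedman, and Halpern that a large scrip system with patient agents has a nontrivial approximate Nash equilibrium in threshold strategies, and a greatest one. It is shown that every vector of sufficiently high thresholds is such an equilibrium. The game is run with and without a deviation on the same random draws, and one telescoping identity is applied three times. No stationary distribution, Markov decision process, or fixed-point theorem is needed. For the standard initial allocation, the patience required does not depend on the number of agents.

## 1. Introduction

Babysitting cooperatives and peer-to-peer networks have used artificial currency, or *scrip*, to make their members work for the services they consume. Such a system functions only if agents find it worthwhile to earn scrip. A natural way to behave is to follow a *threshold strategy*: volunteer to work exactly when one's savings are below a fixed level.

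Kash, Friedman, and Halpern [2015] (henceforth KFH) showed that, with sufficiently many sufficiently patient agents, there is a nontrivial $\epsilon$-Nash equilibrium in threshold strategies, and indeed a greatest one. Their proof computes the stationary distribution of the system and shows that wealth concentrates around a minimizer of relative entropy. It then approximates an agent's problem by a Markov decision process, finds an optimal threshold policy, shows that this policy is monotone in the others' thresholds, and applies Tarski's fixed-point theorem.

In this paper, we prove the theorem in the same generality without these steps. A patient agent's utility is essentially proportional to the rate at which he earns. If thresholds are high, he already accepts almost every job. So he can profit from a deviation only by changing how many *other* agents can afford to hire him, and a coupling shows that he has little influence on that number.

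The argument gives more than existence. All sufficiently high thresholds are $\epsilon$-Nash equilibria, including finite thresholds that depend on neither the population size nor the discount factors. In addition, the required discount factor is independent of the population size, which KFH obtain only under a rapid-mixing conjecture.

Section 2 discusses earlier work, and Section 3 recalls the model. Section 4 gives the one fact about wealth that we need, a bound on its second moment. Section 5 proves the theorem, and Section 6 discusses its scope. The appendices contain the remaining proofs.

## 2. Related Work

The model and the entropy approach originate with Friedman, Halpern, and Kash [2006]. We know of no proof of the general theorem that departs from that approach. Johnson, Simchi-Levi, and Sun [2014] and Bo, Dawande, and Janakiraman [2018] show that always volunteering is an equilibrium for patient agents in a related model, where agents are identical and the poorest volunteer is chosen. Our conclusion is similar in spirit, but concerns heterogeneous agents and a randomly chosen volunteer. Ashlagi et al. [2024] and Sentenac, Yang, and Yu [2026] use drift arguments to study the stability of token balances when the poorest available agent is chosen.

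Our tools come from interacting particle systems. Running two copies of a system on the same randomness, so that opposite discrepancies cancel, is the *basic coupling*. Balancing these cancellations against the creation of discrepancies is also classical; see Liggett [1976] and Gobron and Saada [2010]. The step from monotonicity and conservation to contraction is due to Crandall and Tartar [1980].

With one type and no thresholds, a scrip system is essentially the mean-field zero-range process studied by Merle and Salez [2018] and Hermon and Salez [2018]. The latter paper is the closest to ours in technique. It bounds mixing times by combining a coupling with a moment bound, and that bound starts, as Lemma 4.2 does, from the fact that half of the sites hold few particles. We must also handle types, thresholds, and a strategic agent, but we need only time averages. No result of these papers is assumed below.

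## 3. The Model

Informally, one agent asks for a service in each round, some of the others volunteer, and the requester pays one of them a dollar. The formal model is that of KFH.

There is a finite set $T$ of types, and a fraction $f_t>0$ of the agents have type $t$. The population consists of $n$ replicas of a base population of $h$ agents. There are thus $N=hn$ agents, who hold $M=mN$ dollars in total, where $m>0$ and the numbers $f_th$ and $mh$ are integers. Type $t$ has

- a cost $\alpha_t>0$ of providing service and a benefit $\gamma_t>\alpha_t$ from receiving it;
- a probability $\beta_t\in(0,1)$ of being able to provide service;
- a request rate $\rho_t>0$, where $\sum_t f_t\rho_t=1$;
- a selection weight $\chi_t>0$; and
- a discount factor $\delta_t\in(0,1)$.

We index these parameters by agents as well as by types.

In each round, agent $j$ is the requester with probability $\rho_j/N$. Every other agent $l$ is *able* independently with probability $\beta_l$. Each able agent decides whether to volunteer, and may use the whole history, including the current requester and the set of able agents. If there are volunteers, one is chosen with probability proportional to his weight. He incurs his cost, the requester receives the benefit, and the requester pays him a dollar if he has one. If $u_i^r$ is agent $i$'s payoff in round $r$, his utility is

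$$U_i=(1-\delta_i)\sum_{r\ge0}\theta_i^r\,E[u_i^r],\qquad \theta_i=1-\frac{1-\delta_i}{n}.$$

A strategy profile is an *$\epsilon$-Nash equilibrium* if no agent can gain more than $\epsilon$ by switching to any other strategy.

Let $x_l^r$ be the wealth of agent $l$ at the start of round $r$, and let $\mu=\max_lE[(x_l^0)^3]$. In the *standard* initial allocation, each dollar goes independently to a uniformly random agent. Then $x_l^0$ is binomial, so $\mu\le m^3+3m^2+m$. For an arbitrary initial allocation, $\mu\le M^3$.

An agent using the threshold strategy $s_k$ volunteers exactly when the requester can pay and his own wealth is below $k$. All thresholds $k\ge M$, including $\infty$, define the same strategy. A vector of thresholds, one per type, is therefore an element $\vec k$ of $\{0,\dots,M\}^T$. These vectors are ordered coordinatewise. We call $\vec k$ *nontrivial* if every $k_t>0$ and $\sum_tf_tk_t>m$, so that trade does not die out.

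## 4. Bounding the Distribution of Wealth

We first fix some conventions. Let $K$ be an integer, $\vec k$ a vector of thresholds, and $\delta\in(0,1)$ a discount factor. Through Theorem 5.2, we assume that

$$N\ge12,\qquad k_t\ge K\ge2m\ \text{ for all }t,\qquad(1-\delta)\mu\le1.\tag{1}$$

The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $h$, $m$, and the numbers $f_t,\alpha_t,\beta_t,\gamma_t,\rho_t,\chi_t$. We write $z_+=\max(z,0)$.

Let $\theta=1-(1-\delta)/n$. For a bounded random sequence $F=(F^r)$, put

$$\langle F\rangle=(1-\theta)\sum_{r\ge0}\theta^rE[F^r],\qquad\Delta F^r=F^{r+1}-F^r.$$

Thus $\langle F\rangle$ is the expectation of $F$ in a random round, and $U_i=n\langle u_i\rangle$ if $\delta=\delta_i$. Splitting off round $0$ gives $\langle F\rangle=(1-\theta)E[F^0]+\theta\langle F+\Delta F\rangle$. This rearranges to our telescoping identity:

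$$n\langle\Delta F\rangle=(1-\delta)\big(\langle F+\Delta F\rangle-E[F^0]\big).\tag{2}$$

Next, we describe nature's moves in a way that does not depend on wealth. Give each able agent $l$ an independent exponential clock of rate $\chi_l$, hidden from the agents. Put the able agents in a *line* in the order in which their clocks ring, and choose the first volunteer in the line. This selects volunteers with the required probabilities. The requester and the line together form the round's *draw*. The draws are independent and identically distributed.

Agent $l$ is *willing* in an allocation $x$ if $x_l<k_l$. He is *reached* in $x$ if he is in the line and nobody ahead of him is willing. At most $M/K\le N/2$ agents are unwilling, which leads to the following estimates.

**Lemma 4.1.** *Fix an allocation of the $M$ dollars, a requester $j$, and an agent $a\ne j$. Then*

1. *$a$ is first in line with probability at least $c/N$;*
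2. *$a$ is reached with probability at most $C/N$; and*
3. *$a$ is reached but not first with probability at most $C/(KN)$.*

The next lemma says that money does not collect in a few hands.

**Lemma 4.2.** *If all agents follow $\vec k$, then $\langle x_a^2\rangle\le C$ for every agent $a$.*

Both lemmas are proved in Appendix A. To see why the second should hold, compare a rich agent with a poor agent of the same type. The rich one earns no faster. He also spends faster, because the poor one is sometimes broke. So the gap between them tends to close, and since the money supply is fixed, there are always many poor agents to compare with.

## 5. Existence of Equilibria

Fix an agent $i$ and an arbitrary strategy for him, and take $\delta=\delta_i$. We play the game twice, with the same initial allocation and the same draws. In the first play, with allocations $x^r$, everyone follows $\vec k$. In the second, with allocations $y^r$, agent $i$ uses the other strategy. The customers that he gains by deviating form the set

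$$A=\{l: x_l=0<y_l\}.$$

**Lemma 5.1.** $\ \langle|A|\rangle/N\le C\big(1/K+\sqrt{K/n}\big)$.

The proof is in Appendix B. The idea is to count the dollars that are in different hands in the two plays. Agent $i$ can increase this count only when he is reached, which is rare. If $A$ were large, the count would decrease often. Since it starts at zero, it cannot decrease more often than it increases.

We can now bound the gain from deviating.

**Theorem 5.2.** *Suppose that (1) holds with $\delta=\delta_i$. Then agent $i$ gains at most*

$$C\Big(\frac1K+\sqrt{\frac Kn}+1-\delta_i\Big)$$

*by deviating from $\vec k$.*

*Proof.* Let $e_x$ and $e_y$ be the indicators that $i$ earns a dollar in the current round of the two plays. His payoff in the first play is $(\gamma_i-\alpha_i)e_x-\gamma_i\Delta x_i$. In the second, it is at most $(\gamma_i-\alpha_i)e_y-\gamma_i\Delta y_i$, since he may work without pay but nobody serves him without pay. His gain is therefore at most

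$$(\gamma_i-\alpha_i)\,n\langle e_y-e_x\rangle+\gamma_i\,n\langle\Delta(x_i-y_i)\rangle.$$

We have $x_i^0=y_i^0$ and $y_i\ge0$. So by (2) and Lemma 4.2, the second term is at most $\gamma_i(1-\delta)\langle x_i+1\rangle\le C(1-\delta)$.

For the first term, suppose that $e_y=1$ and $e_x=0$. Then $i$ is reached in $y$, and the requester has a dollar in $y$. Since $i$ does not earn in $x$, either he is not first in line, or the requester is in $A$, or $x_i\ge K$. By Lemma 4.1, the probability of this, given the past, is at most

$$\frac CN\Big(\frac1K+\frac{|A|}N+\frac{x_i}K\Big).$$

Lemmas 4.2 and 5.1 now give $n\langle e_y-e_x\rangle\le C(1/K+\sqrt{K/n})$. ∎

The main theorem of KFH follows, in a stronger form.

**Theorem 5.3.** *For every $(T,\vec f,h,m)$ and every $\epsilon>0$, there are $K$ and $n^*$, and for each $n>n^*$ a $\delta^*<1$, with the following property. If $n>n^*$ and $\delta_t>\delta^*$ for all $t$, then*

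1. *there is a nontrivial vector of thresholds that is an $\epsilon$-Nash equilibrium; in fact, $K\le M$ and every $\vec k\in\{K,\dots,M\}^T$ is one; and*
2. *among all vectors of thresholds that are $\epsilon$-Nash equilibria there is a greatest, and it is nontrivial.*

*This holds for every initial allocation. For the standard one, $\delta^*$ can be chosen independently of $n$.*

*Proof.* Let $C$ be the constant of Theorem 5.2. Choose an integer $K\ge\max(2m,3C/\epsilon)$. Choose $n^*$ so that $n>n^*$ implies $N\ge12$, $M\ge K$, and $C\sqrt{K/n}\le\epsilon/3$. Finally, choose $\delta^*<1$ so that $C(1-\delta^*)\le\epsilon/3$ and $(1-\delta^*)M^3\le1$. For the standard allocation, $M^3$ can be replaced by $m^3+3m^2+m$.

Every $\vec k\in\{K,\dots,M\}^T$ is nontrivial, since $K\ge2m$, and is an $\epsilon$-Nash equilibrium by Theorem 5.2. One of these vectors is $(M,\dots,M)$, which is at least as large as every vector of thresholds. ∎

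As $\epsilon\to0$, the proof allows $K=O(1/\epsilon)$, $n^*=O(1/\epsilon^3)$, and, for the standard allocation, $1-\delta^*=\Omega(\epsilon)$.

The word "greatest" deserves a comment. Theorem 5.3 uses it as in the statement of KFH's theorem, to mean greatest among the $\epsilon$-Nash equilibria in threshold strategies. Their proof constructs the greatest fixed point of a function $BR$, which gives best replies in their approximating decision process. That vector need not be $(M,\dots,M)$, but our bound is uniform in $\vec k$, so it covers this reading too.

**Corollary 5.4.** *After increasing $n^*$ and $\delta^*$ if necessary, $BR$ has a greatest fixed point, and this fixed point is a nontrivial $\epsilon$-Nash equilibrium.*

We recall the definition of $BR$ and prove the corollary in Appendix B. Neither is needed for Theorem 5.3.

## 6. Discussion

We have shown that threshold equilibria exist by bounding the gain from a deviation directly. This explains why the proof is short: it never has to determine the distribution of wealth or an optimal reply.

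For the same reason, our argument does not recover KFH's description of that distribution by relative entropy. Nor does it say which thresholds are best for a given discount factor. Theorem 5.3 shows that, for fixed $\epsilon$ and very patient agents, $\epsilon$-Nash equilibrium does not distinguish among high thresholds. Questions such as the choice of the money supply for agents of given patience [Kash et al. 2012] still call for a finer analysis.

## Appendix A. Proofs from Section 4

*Proof of Lemma 4.1.* Agent $a$ is first with probability at least $\beta_a\chi_a/\sum_l\chi_l\ge c/N$, which is part 1.

Fix an agent $b\ne a$, and let $Z$ be the number of able, willing agents other than $a$ and $b$. Let $R=\max_t\chi_t/\min_t\chi_t$. If $a$ is reached, he precedes all $Z$ of these agents. So, given the set of able agents,

$$\Pr(a\text{ is reached})\le\frac R{Z+1},\qquad\Pr(b\text{ is first and }a\text{ is reached})\le\frac R{Z+2}\cdot\frac R{Z+1}.$$

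There are at least $N/2-3\ge N/4$ willing agents other than $a$, $b$, and $j$, and they are able independently. Hence $E[(1-z)^Z]\le e^{-cNz}$ for $0\le z\le1$, and

$$E\frac1{Z+1}=\int_0^1E[(1-z)^Z]\,dz\le\frac CN,\qquad E\frac1{(Z+1)(Z+2)}=\int_0^1z\,E[(1-z)^Z]\,dz\le\frac C{N^2}.$$

The first bound gives part 2. If $a$ is reached but not first, then the first agent $b$ is unwilling. Summing the second bound over the at most $mN/K$ unwilling agents gives part 3. ∎

*Proof of Lemma 4.2.* Condition on the current allocation $x$, and write $E_x$ for the conditional expectation. Let $p_l^+$ and $p_l^-$ be the probabilities that $l$ earns and spends a dollar in this round. By Lemma 4.1 and the definition of the request rates, $p_l^\pm\le C_1/N$ for a constant $C_1$. If $x_a>0$, then $p_a^-\ge c_1/N$ for a constant $c_1>0$, since some other agent is willing.

Let $b$ have the same type $t$ as $a$. We claim that

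$$x_a>x_b\quad\Longrightarrow\quad p_a^+\le p_b^+\ \text{ and }\ p_b^-\le p_a^-.\tag{3}$$

Exchanging $a$ and $b$ in the draw preserves its distribution. If $x_a>x_b$, then $a$ has a dollar, and $b$ is willing whenever $a$ is. So the exchange turns a draw in which $a$ earns into one in which $b$ earns, and a draw in which $b$ spends into one in which $a$ spends. This proves (3).

To obtain a strictly negative drift, we use the standard device of adding a bounded correction to $x_a-x_b$. Put

$$q=\min\Big(\frac12,\frac{c_1}{2C_1}\Big),\qquad\phi(z)=z+\frac{q^{z+1}}{1-q},\qquad Y=x_a-\phi(x_b).$$

Then $z<\phi(z)\le z+1$ and $\phi(z+1)-\phi(z)=1-q^{z+1}$ for $z\ge0$. If $Y>0$, then $x_a>x_b$, and (3) gives

$$E_x[\Delta Y]=p_a^+-p_a^--(1-q^{x_b+1})p_b^++(1-q^{x_b})p_b^-\le q^{x_b}(qp_b^+-p_a^-)\le-\frac{c_1q^{x_b}}{2N}.$$

Whatever the sign of $Y$, we have $Y_+\le x_a$ and $|\Delta Y|\le2$, and $\Delta Y\ne0$ with probability at most $4C_1/N$. Taylor's theorem gives $\Delta(Y_+^3)\le3Y_+^2\,\Delta Y+3(x_a+2)(\Delta Y)^2$. Therefore

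$$N\,E_x[\Delta(Y_+^3)]\le-c\,q^{x_b}Y_+^2+C(x_a+1).$$

Let $\Phi$ be the average of $Y_+^3$ over all $f_tN$ agents $b$ of type $t$. At least half of them have $x_b\le L:=2m/f_t$, and for these $q^{x_b}\ge q^L$ and $Y\ge x_a-L-1$. Hence

$$N\,E_x[\Delta\Phi]\le-c\,(x_a-L-1)_+^2+C(x_a+1)\le C-c\,x_a^2.$$

Since $0\le\Phi\le x_a^3$, (2) and (1) give $N\langle\Delta\Phi\rangle\ge-h(1-\delta)\mu\ge-h$. Thus $c\langle x_a^2\rangle\le C+h$. ∎

## Appendix B. Proofs from Section 5

*Proof of Lemma 5.1.* Both plays contain $M$ dollars, so we may define

$$D(x,y)=\sum_l(y_l-x_l)_+=\sum_l(x_l-y_l)_+=\sum_l\max(x_l,y_l)-M.$$

Fix a draw. For a vector $v$ of nonnegative integers, with any total, let $\Psi v$ be the result of one round in which everyone follows $\vec k$.

We first check that $v\le w$ implies $\Psi v\le\Psi w$. The requester's wealth changes by $0$ or $-1$, and anyone else's by $0$ or $1$. So the inequality could fail only for an agent $l$ with $v_l=w_l$. Everyone willing in $w$ is willing in $v$. Thus, if $l$ spends in $w$, he spends in $v$. If $l$ earns in $v$, then in $w$ he is willing and reached, and the requester can pay, so he earns in $w$.

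It follows that $\max(\Psi x,\Psi y)\le\Psi\max(x,y)$ coordinatewise. Since $\Psi$ preserves totals,

$$D(\Psi x,\Psi y)\le D(x,y).$$

Now let $B=\{l:y_l<x_l\le K\}$, which is disjoint from $A$. Suppose that the requester is in $A$ and the first agent in line is in $B$. Then $\Psi$ leaves $x$ unchanged, while in $y$ it moves a dollar from the former agent to the latter. So $D(\Psi x,\Psi y)=D(x,y)-1$. By Lemma 4.1, this event has probability at least $c|A||B|/N^2$.

The next allocation in the first play is $\Psi x$. In the second play it is $\Psi y$ unless $i$ is reached in $y$, and even then it differs from $\Psi y$ in the location of at most one dollar. Hence, given the past,

$$E[\Delta D]\le\frac CN-\frac{c|A||B|}{N^2}.$$

Since $D\ge0$ and $D^0=0$, (2) gives $\langle\Delta D\rangle\ge0$. Therefore

$$\langle|A||B|\rangle\le CN.\tag{4}$$

Finally, let $Q=\sum_lx_l^2/K$, so that $\langle Q\rangle\le CN/K$ by Lemma 4.2. An agent with $x_l>y_l$ either is in $B$ or has $x_l>K$, and in the latter case $x_l\le x_l^2/K$. Thus $|A|\le D\le K|B|+Q$, and so

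$$|A|-Q\le\min(|A|,K|B|)\le\sqrt{K|A||B|}.$$

By Jensen's inequality and (4), $\langle|A|\rangle\le CN/K+C\sqrt{KN}$. ∎

*Proof of Corollary 5.4.* KFH's function is as follows. If $\sum_tf_tk_t\le m$, trade dies out, and we set $BR(\vec k)=\vec0$. Otherwise, let $\omega_t=\beta_t\chi_t/\rho_t$, and let $\lambda>0$ be the unique solution of

$$\sum_tf_t\,g(\lambda\omega_t,k_t)=m,\qquad\text{where}\quad g(z,k)=\frac{\sum_{l=0}^klz^l}{\sum_{l=0}^kz^l}.$$

Consider a walk on $\{0,\dots,\kappa\}$ that starts at $\kappa$. In each round it steps down with probability $p_d=\rho_t/N$ and, unless it is at $\kappa$, up with probability $p_u=\lambda\omega_tp_d$. (KFH write $\rho_t/n$ for $p_d$; the argument is the same.) Let $J$ be the time at which it hits $0$. Then $BR_t(\vec k)$ is the largest $\kappa\le M$ such that $\alpha_t\le\gamma_tE[\theta_t^J]$.

The fixed-point argument is that of KFH, and we repeat it for completeness. The mean $g$ is nondecreasing in both arguments, so $\lambda$ is nonincreasing in $\vec k$. Capping each $k_t$ at $\lceil m/f_t\rceil+1$ leaves finitely many vectors, so $\lambda$ is bounded, and $p_u+p_d\le1$ for large $n$. Lowering $p_u$ removes upward steps, which can only decrease $J$. Thus $BR$ is nondecreasing.

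Let $\vec K=(K,\dots,K)$, with $K$ as in Theorem 5.3. For $\vec k=\vec K$ and $\kappa=K$, both step probabilities are fixed multiples of $1/n$, so $E[J]/n$ is finite and independent of $n$. Hence

$$E[\theta_t^J]\ge1-(1-\delta_t)E[J]/n\ge\alpha_t/\gamma_t$$

once $\delta_t$ is close enough to $1$. That is, $BR(\vec K)\ge\vec K$.

By monotonicity, the iterates of $BR$ from $(M,\dots,M)$ are nonincreasing, and they remain above $\vec K$ and above every fixed point. They therefore stop at a greatest fixed point, which lies in $\{K,\dots,M\}^T$. Theorem 5.3 applies to it. ∎
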